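\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ddef}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newenvironment{res}{\par\medskip\noindent\refstepcounter{equation}{\bf(\theequation)}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Std}{Std}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sch}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
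\newcommand{\Pj}{\mathcal P}
\newcommand{\sym}[1]{\mathfrak S_{#1}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\T}{\mathtt T}
\newcommand{\SST}{\mathfrak T_\circ}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}

\begin{document}
\title{The Semistandard Homomorphism Theorem for\\ Cyclotomic $q$--Schur Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for the semistandard bases of the Weyl modules of a cyclotomic $q$--Schur algebra to give all homomorphisms from permutation modules to Specht modules, and for the first $d$ extension groups to vanish. This determines the exact faithfulness of the algebra over every commutative ring. Over a field we obtain the exact faithfulness and the dominant dimension of every block.
\end{abstract}

\section{Introduction}

The main theorem of Dipper, James and Mathas in \cite{DJM1} says that each weight space of a Weyl module for the $(Q,q)$--Schur algebra has a basis indexed by semistandard bitableaux. In \cite{DJM2} they extended it to the cyclotomic $q$--Schur algebra $\Sch$ of an Ariki--Koike algebra $\HH$ with parameters $q,Q_1,\dots,Q_\ell$. A weight space consists of certain homomorphisms between a permutation module $M^\mu$ and a Specht module $S^\lambda$. One would like to know whether it contains all of them, and how many of the groups $\Ext^i_\HH(M^\mu,S^\lambda)$ vanish. In the language of Rouquier \cite{R}, the problem is to find the largest $d$ for which $\Sch$ is a $d$--faithful cover of $\HH$.

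For $\ell=1$ the answer is known. Homomorphisms were treated in \cite{DJ}. Over a field of quantum characteristic $e$ the $q$--Schur algebra is $(e-3)$--faithful \cite{KN,HN,PS,Do}. This bound is sharp for the algebra and for its non--simple blocks \cite{FK,FM,FHK}, and Cruz \cite{Cr} dealt with regular coefficient rings. For $\ell>1$ there are sufficient conditions in degrees $0$ and $1$. In particular, Rouquier \cite[\S6]{R} proved $1$--faithfulness over suitable deformation rings when $q+1$ and the differences $Q_s-Q_t$ are invertible; see also \cite{RSVV}, and see \cite{Co} for the bearing of the problem on homomorphisms between Specht modules. In higher degrees the closest result that we know is that of Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel \cite{B}. They showed that the extended Khovanov arc algebra $K^m_n$ is $(|n-m|-1)$--faithful; this corresponds to $\ell=2$ and $e=\infty$.

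Here we solve the problem for every $\ell$, every commutative ring and all invertible parameters. We call the factors in Ariki's semisimplicity criterion walls, giving $1+q+\dots+q^{m-1}$ rank $m-1$ and $q^kQ_s-Q_t$ rank $k+1$. We prove that $\Sch$ is $d$--faithful if and only if the walls of rank at most $d$ are units and those of rank $d+1$ are not zero divisors (Theorem~\ref{main}). Thus, over a field and in large degree, the optimal value of $d$ is $\min(e-3,\kappa-1)$, where $\kappa\ge0$ is minimal such that $q^\kappa Q_s=Q_t$ for some $s\ne t$. A single block can be much more faithful than the whole algebra. We compute the optimal value for every block, and with it the dominant dimension.

The proof rests on a refinement of the semistandard basis theorem, which shows that certain weight spaces fit together into a complex with only one cohomology group. This complex generalises the Coxeter complex, whose Hecke algebra version was applied to the type $\bf A$ problem by Parshall and Scott \cite{PS}. Our rank plays the part which the codimension of the support plays for rational Cherednik algebras \cite{GGOR,RSVV}. Sections 3 and 4 construct the complex, Section 5 uses it to reduce to weights of small rank, and the last two sections deal with blocks and with arbitrary rings.

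\section{The Ariki--Koike algebra}

Let $R$ be a commutative ring and let $q,Q_1,\dots,Q_\ell$ be units of $R$. For $1\le c\le\ell$ put
$$f_c(x)=\prod_{s\le c}(x-Q_s),\qquad g_c(x)=\prod_{s>c}(x-Q_s).$$
The {\bf Ariki--Koike algebra} $\HH=\HH_n$ has generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
$$f_\ell(T_0)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).$$
Let $L_k=q^{1-k}T_{k-1}\cdots T_1T_0T_1\cdots T_{k-1}$, and let $*$ be the anti--automorphism fixing each $T_i$. Modules are finitely generated right modules unless we say otherwise. A module $N$ gives two modules on the opposite side: $N^\vee=\Hom_R(N,R)$, and the module $N^*$ obtained by twisting with $*$.

We need the following facts from \cite{AK,DJM2,MM}.

\begin{res}\label{AK}
The elements $L_1^{a_1}\cdots L_n^{a_n}T_w$, with $0\le a_k<\ell$ and $w\in\sym n$, are a basis of $\HH$. The $L_k$ commute with one another, and $\prod_{k\le a}(L_k-Q_s)$ commutes with $T_i$ if $i\neq a$. As a left module for $\HH_a\otimes\HH(\sym{n-a})$, the algebra $\HH$ is free of rank $\ell^{n-a}\binom na$.
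\end{res}

\begin{res}\label{symm}
The algebra $\HH$ is symmetric. In particular, $\Hom_\HH(N,\HH)\cong N^\vee$, naturally in $N$.
\end{res}

\begin{ddef}
The {\bf walls} of $\HH$ are the expressions
\begin{enumerate}
\item $[m]=1+q+\dots+q^{m-1}$, for $2\le m\le n$, which has {\bf rank} $m-1$;
\item $q^kQ_s-Q_t$, for $s\ne t$ and $0\le k<n$, which has {\bf rank} $k+1$.
\end{enumerate}
\end{ddef}

Ariki's criterion \cite{A1} reads as follows.

\begin{res}\label{ss}
If $R$ is a field then $\HH$ is semisimple if and only if no wall is zero.
\end{res}

A {\bf weight} is an $\ell$--tuple $\mu=(\mu^{(1)},\dots,\mu^{(\ell)})$ of compositions of total size $n$, each having $n$ parts, some of which may be zero. The letter $\lambda$ always denotes a multipartition. We order the rows of a tableau first by component and then from top to bottom, and $\ft^\mu$ is the $\mu$--tableau which has $1,\dots,n$ in order along its rows. Let $x_\mu$ be the sum of the $T_w$ over the row stabiliser of $\ft^\mu$, let $a_s=|\mu^{(1)}|+\dots+|\mu^{(s-1)}|$, and put
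$$u_\mu=\prod_{s=2}^\ell\prod_{k=1}^{a_s}(L_k-Q_s),\qquad m_\mu=x_\mu u_\mu=u_\mu x_\mu,\qquad M^\mu=m_\mu\HH .$$
The {\bf Specht module} $S^\lambda$ is the cell module of \cite{DJM2}. It is a quotient of $M^\lambda$, and it has a basis $\{m_\ft\}$ indexed by the set $\Std(\lambda)$ of standard $\lambda$--tableaux. Here $m_\ft$ is the image of $m_\lambda T_{d(\ft)}$, where $\ft=\ft^\lambda d(\ft)$.

\begin{ddef}
A {\bf coloured composition} $\gamma$ is a division of $\{1,\dots,n\}$ into non--empty intervals, called {\bf parts}, each with a {\bf colour} in $\{1,\dots,\ell\}$. We number the parts from left to right, and write $c(k)$ for the colour of the part containing $k$. The {\bf rank} $\rk\gamma$ is $n$ minus the number of parts of colour $\ell$.
\end{ddef}

We regard a weight $\mu$ as a coloured composition by taking the non--empty rows of $\ft^\mu$ as parts and colouring them by their components. This gives precisely the coloured compositions whose colours weakly increase.

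\begin{ddef}
For $\ft\in\Std(\lambda)$, let $\gamma(\ft)$ be obtained by replacing each entry with the number of its part in $\gamma$. Such a tableau $\T$ is {\bf semistandard} if its columns strictly increase and the number of a part of colour $c$ occurs only in the first $c$ components. Let $\SST(\lambda,\gamma)$ be the set of these tableaux, and put $m_\T=\sum_{\gamma(\ft)=\T}m_\ft$.
\end{ddef}

Let $\E=\bigoplus_\mu M^\mu$. The {\bf cyclotomic $q$--Schur algebra} is $\Sch=\End_\HH(\E)$. The {\bf Weyl module} $W^\lambda$ is the $\Sch$--module of those maps $\E\to S^\lambda$ which factor through the projection $M^\lambda\to S^\lambda$.

\begin{thm}[Dipper, James and Mathas \cite{DJM2}]\label{DJM}\
\begin{enumerate}
\item $M^\mu$ is $R$--free of rank $\sum_\lambda|\SST(\lambda,\mu)||\Std(\lambda)|$, and evaluation at $m_\mu$ identifies $\Hom_\HH(M^\mu,\HH)$ with $\HH m_\mu$.
\item The {\bf semistandard homomorphisms} $\varphi_\T:m_\mu h\mapsto m_\T h$, for $\T\in\SST(\lambda,\mu)$, are a basis of the weight space $W^\lambda\cap\Hom_\HH(M^\mu,S^\lambda)$.
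\item $\Sch$ is cellular, with cell modules $W^\lambda$, for an anti--automorphism $*$ which fixes the projections onto the $M^\mu$. Thus $\Sch$ has a chain of ideals with factors $(W^\lambda)^*\otimes W^\lambda$. Over a field its decomposition matrix is square and unitriangular.
\end{enumerate}
\end{thm}

All of these constructions commute with base change. Part (i) and (\ref{symm}) give
\begin{equation}\label{selfdual}
(M^\mu)^\vee\cong(M^\mu)^*.
\end{equation}
When $(Q_1,\dots,Q_\ell)=(Q,-1)$, part (ii) is the Semistandard Basis Theorem of \cite{DJM1}. The Specht modules used there are dual to ours, so the maps go in the opposite direction.

Let $\add\E$ be the category of direct summands of finite sums of copies of $\E$. It contains $\HH$, which is $M^\mu$ for $\mu$ of rank $0$. For $M\in\add\E$ and an $\Sch$--module $W$, put
$$P(M)=\Hom_\HH(\E,M),\qquad W(M)=\Hom_\Sch(P(M),W).$$
The $P(M)$ are the projective $\Sch$--modules, and $W(M^\mu)$ is the $\mu$--weight space of $W$. The {\bf Schur functor} $FW=W(\HH)$ is exact, and it sends $P(M)$ to $M$ and $W^\lambda$ to $S^\lambda$. It therefore gives a natural map
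\begin{equation}\label{eps}
\varepsilon:W(M)\longrightarrow\Hom_\HH(M,FW),
\end{equation}
which is bijective if $M$ is projective. For $W=W^\lambda$ and $M=M^\mu$ it is the inclusion of the span of the semistandard homomorphisms.

\section{The $\HH$--module $M^\gamma$}

We now attach a module to every coloured composition. Let
$$X_k=(T_1\cdots T_{k-1})^{-1}T_0(T_1\cdots T_{k-1}).$$
Then $X_{k+1}=T_k^{-1}X_kT_k$, and the braid relations show that $X_k$ commutes with $T_i$ if $i\ge1$ and $i\ne k-1,k$.

\begin{ddef}
Let $\gamma$ be a coloured composition. Put $\xi_k=f_{c(k)}(X_k)$ if $k$ is first in its part, and $\xi_k=T_{k-1}-q$ otherwise. Let
$$M^\gamma=\HH\Big/\sum_k\xi_k\HH .$$
For an $\HH$--module $N$ we identify $\Hom_\HH(M^\gamma,N)$ with
$N_\gamma=\{v\in N\mid v\xi_k=0\text{ for all }k\}$.
\end{ddef}

Theorem \ref{pres} will show that this agrees with the notation $M^\mu$. If $vT_{k-1}=qv$ then $vf(X_k)=q^{-1}vf(X_{k-1})T_{k-1}$ for every polynomial $f$. Hence each $v\in N_\gamma$ satisfies $vf_{c(k)}(X_k)=0$ for all $k$.

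\begin{lemma}\label{swap}
If $\gamma'$ is obtained from $\gamma$ by interchanging two adjacent parts, together with their colours, then $M^\gamma\cong M^{\gamma'}$.
\end{lemma}

\pf Suppose that the polynomial $f$ divides $f'$. Let $v\in N$ and $v'=vT_k$. Then $v'f(X_{k+1})=vf(X_k)T_k$. Since $T_k=qT_k^{-1}+(q-1)$, we also have
$$v'f'(X_k)=q\,vf'(X_{k+1})T_k^{-1}+(q-1)vf'(X_k).$$
So $v$ is killed by $f(X_k)$ and $f'(X_{k+1})$ if and only if $v'$ is killed by $f'(X_k)$ and $f(X_{k+1})$. Conditions on the other $X_j$ are unaffected.

We may assume that the colour of the left hand part is at most that of the right hand part. Let $w$ interchange the two intervals, preserving the order within each. Every letter of a reduced expression for $w$ moves an element of the left part past an element of the right part, so the previous paragraph applies at every step. Moreover, $T_iT_w=T_wT_{iw}$ whenever $i$ and $i+1$ lie in one part of $\gamma$. Therefore $v\mapsto vT_w$ is a bijection $N_\gamma\to N_{\gamma'}$. It is natural in $N$, and the lemma follows.
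\epf

\begin{thm}\label{pres}
If $\gamma$ is the coloured composition given by a weight $\mu$, then $1\mapsto m_\mu$ defines an isomorphism $M^\gamma\to m_\mu\HH$.
\end{thm}

\pf Certainly $m_\mu(T_{k-1}-q)=0$ if $k$ is not first in its part. Suppose that $c(k)=c$. The factor $u=\prod_{s>c}\prod_{j\le a_s}(L_j-Q_s)$ of $u_\mu$ commutes with $T_1,\dots,T_{k-1}$, because $a_s\ge k$ for $s>c$. It is a multiple of $g_c(T_0)$, so $uf_c(X_k)=0$. Thus we have a surjection $M^\gamma\to m_\mu\HH$.

Let $p_1,p_2,\dots$ be the sizes of the parts, and put
$$r(\gamma)=\frac{n!}{p_1!\,p_2!\cdots}\prod_{k=1}^nc(k).$$
This counts the words in letters $(i,s)$ in which $i$ occurs $p_i$ times and $s$ is at most the colour of part $i$. Apply the Robinson--Schensted correspondence for each $s$ separately. By Theorem \ref{DJM}(i), we find that $m_\mu\HH$ is free of rank $r(\gamma)$. It is therefore enough to prove that $M^\gamma$ is spanned by $r(\gamma)$ elements, and we do this by induction on $\ell$.

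Let $v$ be the generator of $M^\gamma$, let $a=a_\ell$, and let $\gamma'$ be the restriction of $\gamma$ to $\{1,\dots,a\}$. Suppose that $a>0$, so that $\ell>1$. For $k\le a$ we have
$$vT_{k-1}^{-1}\cdots T_1^{-1}f_{\ell-1}(T_0)=0.$$
By (\ref{AK}), $\HH_a=\sum_{k\le a}T_{k-1}^{-1}\cdots T_1^{-1}\HH'$, where $\HH'$ is generated by $L_1,\dots,L_a$ and $T_2,\dots,T_{a-1}$. As $\HH'$ centralises $T_0$, it follows that $f_{\ell-1}(T_0)$ kills $v\HH_a$. So $v\HH_a$ is a quotient of the module $M^{\gamma'}$ of level $\ell-1$, and is spanned by $r(\gamma')$ elements. This last statement is trivially true if $a=0$.

The subalgebra $\HH(\sym{n-a})$ on the last $n-a$ letters commutes with $\HH_a$, and $v\HH(\sym{n-a})$ is spanned by $(n-a)!/\prod p_i!$ elements, the product being over the parts of colour $\ell$. By (\ref{AK}), $M^\gamma$ is spanned by
$$r(\gamma')\cdot\frac{(n-a)!}{\prod p_i!}\cdot\ell^{n-a}\binom na=r(\gamma)$$
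elements.
\epf

Hence every $M^\gamma$ is isomorphic to some $M^\mu$ with $\rk\mu=\rk\gamma$, and we may regard $W^\lambda(M^\gamma)$ as an $R$--submodule of $(S^\lambda)_\gamma$. The semistandard basis survives when the colours are out of order.

\begin{lemma}\label{basis}
For every coloured composition $\gamma$, the set $\{m_\T\mid\T\in\SST(\lambda,\gamma)\}$ is a basis of $W^\lambda(M^\gamma)$.
\end{lemma}

\pf By base change we may take $R=\mathbb Z[q^{\pm1},Q_1^{\pm1},\dots,Q_\ell^{\pm1}]$. The $m_\T$ have disjoint supports, so they are a basis of an $R$--module summand of $S^\lambda$. By the proof of Lemma \ref{swap}, $W^\lambda(M^\gamma)$ is obtained from some $W^\lambda(M^\mu)$ by multiplying by a unit of $\HH$, so it is a summand too. We may therefore pass to the field of fractions. Then $\HH$ is semisimple and $W^\lambda(M^\gamma)=(S^\lambda)_\gamma$.

Let $V(k,c)$ be the span of those $m_\ft$ for which $k$ lies in the first $c$ components of $\ft$. We claim that $V(k,c)$ is the kernel of $f_c(X_k)$. For $k=1$ this is Theorem \ref{DJM}(ii), for the weight whose parts have size $1$ and colours $c,\ell,\dots,\ell$. Since $\dim V(k,c)=\dim V(k+1,c)$, the claim will follow by induction once we know that $V(k,c)T_k\subseteq V(k+1,c)$.

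Let $k$ and $k+1$ lie in components $s\le c$ and $s'$ of $\ft$, and let $\ft'=\ft(k,k+1)$. If $s<s'$ then $m_\ft T_k=m_{\ft'}$. If $s>s'$ then $m_\ft T_k=qm_{\ft'}+(q-1)m_\ft$. Suppose that $s=s'$. Write $d(\ft)=yd$, where $y$ lies in $G=\sym{|\lambda^{(1)}|}\times\dots\times\sym{|\lambda^{(\ell)}|}$ and $d$ is a distinguished coset representative. Then $T_dT_k=T_jT_d$ for some $T_j\in\HH(G)$. Now $\HH(G)$ commutes with $u_\lambda$, so Murphy's basis theorem for $\HH(G)$ expresses $m_\ft T_k$ in terms of standard tableaux which have every number in the same component as $\ft$. In all three cases $m_\ft T_k\in V(k+1,c)$, and the claim is proved.

Finally, apply Theorem \ref{DJM}(ii) with all the parts of $\gamma$ given colour $\ell$. It shows that the $m_\T$ with $\T$ column strict are a basis for the vectors killed by the relations $T_{k-1}-q$ of $M^\gamma$. A combination of these lies in every $V(k,c(k))$ exactly when it involves only $\T\in\SST(\lambda,\gamma)$.
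\epf

\section{The complex $C_\gamma$}

Fix a coloured composition $\gamma$ of rank $r$. Let $A$ be the set of those $k$ which are not first in a part of colour $\ell$. Then $|A|=r$, and $\xi_k=0$ for $k\notin A$. For $I\subseteq A$, obtain $\gamma_I$ from $\gamma$ by starting a part of colour $\ell$ at every $k\notin I$; the parts which start at an element of $I$ keep their colour. Then
$$\rk\gamma_I=|I|\qquad\text{and}\qquad M^{\gamma_I}=\HH\Big/\sum_{k\in I}\xi_k\HH .$$

\begin{ex}
Let $\ell=2$ and $\gamma=((2,1),\emptyset)$. Then $A=\{1,2,3\}$. If $I=\{2,3\}$ then $\gamma_I$ has the part $\{1,2\}$ of colour $2$, followed by the part $\{3\}$ of colour $1$. So $\gamma_I$ need not be a weight.
\end{ex}

\begin{ddef}
Let $C_\gamma$ be the complex
$$\HH=C_r\to C_{r-1}\to\dots\to C_0=M^\gamma,\qquad C_j=\bigoplus_{|I|=r-j}M^{\gamma_I},$$
whose differential has as its components the projections $M^{\gamma_I}\to M^{\gamma_{I\cup\{k\}}}$, multiplied by $(-1)^{\#\{i\in I\mid i<k\}}$.
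\end{ddef}

For an $\Sch$--module $W$ we obtain a cochain complex $W(C_\gamma)$ in degrees $0,\dots,r$. The next result is our refinement of the semistandard basis theorem.

\begin{thm}\label{exact}
The complex $W^\lambda(C_\gamma)$ has cohomology only in degree $r$, and this cohomology is $R$--free.
\end{thm}

\pf For $\ft\in\Std(\lambda)$, let $I(\ft)$ be the set of $k\in A$ such that either
\begin{enumerate}
\item $k$ is first in its part of $\gamma$, and lies in the first $c(k)$ components of $\ft$; or
\item $k$ is not first in its part, and lies in the same row of $\ft$ as $k-1$ or in an earlier row.
\end{enumerate}
The length of $d(\ft)$ is the number of pairs $i<j$ with $j$ in an earlier row than $i$. So, given $\T\in\SST(\lambda,\gamma_I)$, there is a unique longest tableau $\ft_\T$ involved in $m_\T$. It is obtained by entering the elements of each part of $\gamma_I$ into the places allotted to that part, starting with the last row and working towards the first. Clearly $I\subseteq I(\ft_\T)$.

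Conversely, suppose that $I\subseteq I(\ft)$. As we run through a part of $\gamma_I$ we never move to a later row of $\ft$. Hence no two elements of the part share a column, and none lies in a later component than the first element. So $\T=\gamma_I(\ft)$ is semistandard and $\ft=\ft_\T$.

Filter $S^\lambda$ by the length of $d(\ft)$. By Lemma \ref{basis} and what we have just shown, the graded module associated with $W^\lambda(M^{\gamma_I})$ has basis $\{m_\ft\mid I\subseteq I(\ft)\}$. The differentials of $W^\lambda(C_\gamma)$ are made up of signed inclusions. Therefore the associated graded complex is the direct sum, over $\ft$, of the augmented chain complexes of the simplices with vertex sets $I(\ft)$. Such a summand is exact if $I(\ft)\ne\emptyset$, and otherwise it is a copy of $R$ in degree $r$.
\epf

\begin{cor}\label{resol}
There is an exact sequence of $\HH$--modules
$$0\to Z_\gamma\to C_r\to\dots\to C_1\to M^\gamma\to0$$
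which splits over $R$. The module $Z_\gamma$ has a Specht filtration, and $Z_\gamma^\vee\cong Z_\gamma^*$.
\end{cor}

\pf By Theorem \ref{DJM}(iii), the complex $\Hom_\HH(C_\gamma,\HH)$ of left $\HH$--modules has a filtration with factors $(S^\lambda)^*\otimes W^\lambda(C_\gamma)$. By Theorem \ref{exact}, its only cohomology is a module $Y$ in degree $r$, and $Y^*$ has a Specht filtration. In particular, $Y$ is $R$--free. Dualising and using (\ref{symm}), we obtain the split exact sequence, with $Z_\gamma=Y^\vee$. It remains to show that $Y^\vee\cong Y^*$.

Put $\eta_k=g_{c(k)}(X_k)$ if $k$ is first in its part, and $\eta_k=T_{k-1}+1$ otherwise. By (\ref{AK}), $\HH$ is free as a right module over $R[X_k]$ and over $R[T_{k-1}]$. So the left annihilator of $\xi_k$ is $\HH\eta_k$, and
$$Y=\HH\Big/\sum_{k\in A}\HH\eta_k .$$
Let $\HH^\dagger$ be the Ariki--Koike algebra with parameters $q,Q_\ell^{-1},\dots,Q_1^{-1}$. There is an anti--isomorphism $\theta:\HH\to\HH^\dagger$ with $T_0\mapsto T_0^{-1}$ and $T_i\mapsto-qT_i^{-1}$ for $i\ge1$. It commutes with $*$ and sends $X_k$ to $X_k^{-1}$. Up to units which commute with them, $\theta(T_{k-1}+1)$ is $T_{k-1}-q$, and $\theta(g_c(X_k))$ is $\prod_{s>c}(X_k-Q_s^{-1})$. Thus $\theta$ identifies $Y$ with the $\HH^\dagger$--module $M^{\gamma^\dagger}$, where $\gamma^\dagger$ is obtained by changing each colour $c<\ell$ to $\ell-c$. Now apply \eqref{selfdual} to $\HH^\dagger$.
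\epf

\section{Weights of small rank}

Let $M\in\add\E$ and let $W$ be an $\Sch$--module. Combining \eqref{eps} with the bar resolution of $M$ gives a complex
$$D(M,W):\quad W(M)\to\Hom_R(M,FW)\to\Hom_R(M\otimes\HH,FW)\to\cdots,$$
with $W(M)$ in degree $-1$ and $\Hom_R(M\otimes\HH^{\otimes i},FW)$ in degree $i\ge0$. Its cohomology groups are
$$D^{-1}(M,W)=\ker\varepsilon,\quad D^0(M,W)=\operatorname{coker}\varepsilon,\quad D^i(M,W)=\Ext^i_\HH(M,FW)\quad(i\geq1).$$
They all vanish if $M$ is projective, and $D^{-1}(M,W^\lambda)$ is always zero.

\begin{thm}[The Reduction Theorem]\label{reduction}
Fix $\lambda$ and $d\ge0$. If $D^i(M^\mu,W^\lambda)=0$ for all $i\le d$ and all $\mu$ of rank at most $d+1$, then the same holds for every weight $\mu$.
\end{thm}

\pf We use induction on $r=\rk\mu$, and may assume that $r\ge d+2$. Consider the double complex whose $j$th column is $D(C_j,W^\lambda)$, where $C=C_\mu$. Every row has cohomology only in column $r$, by Theorem \ref{exact} for row $-1$ and by Corollary \ref{resol} for the other rows. So the total complex is exact in degrees at most $r-2$, and hence in degrees at most $d$. By induction, the subcomplex formed by the columns $j\ge1$ is exact in total degrees at most $d+1$. The quotient is $D(M^\mu,W^\lambda)$, and the long exact sequence completes the proof.
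\epf

Taking $d=0$ gives a test which applies to one Specht module at a time.

\begin{cor}\label{test}
Suppose that $R$ is a field and $n\ge2$, and fix $\lambda$. The semistandard homomorphisms span $\Hom_\HH(M^\mu,S^\lambda)$ for every $\mu$ if and only if
\begin{enumerate}
\item the nullity of $T_1-q$ on $S^\lambda$ is the number of $\ft\in\Std(\lambda)$ in which $2$ is not in a later row than $1$; and
\item for each $c<\ell$, the nullity of $f_c(T_0)$ on $S^\lambda$ is the number of $\ft\in\Std(\lambda)$ in which $1$ lies in the first $c$ components.
\end{enumerate}
\end{cor}

Let $b$ be a central idempotent of $\HH$; we take $b=1$ unless $R$ is a field. It acts on $\E$, and so gives a central idempotent of $\Sch$. On each $S^\lambda$ it acts as $0$ or $1$, and in the second case we write $\lambda\in b$. Following \cite{R}, we call $\Sch b$ {\bf $d$--faithful} if the map
$$\Ext^i_\Sch(W',W)\longrightarrow\Ext^i_\HH(FW',FW)$$
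is bijective for $0\le i\le d$ whenever $W$ and $W'$ are $\Sch b$--modules with Weyl filtrations. The next lemma is standard.

\begin{lemma}\label{faithful}
Let $d\ge0$. Then $\Sch b$ is $d$--faithful if and only if $D^i(M^\mu,W^\lambda)=0$ for all $i\le d$, all $\lambda\in b$ and all $\mu$.
\end{lemma}

\pf For necessity take $W'=P(M^\mu b)$. Conversely, the vanishing extends to $D^i(M,W)$ for all $M\in\add\E$ and all Weyl filtered $\Sch b$--modules $W$. Take a projective resolution $P(M_\bullet)$ of $W'$. Then $M_\bullet$ is a resolution of $FW'$, so the total complex of $D(M_\bullet,W)$ is the cone of $\mathbf R\!\Hom_\Sch(W',W)\to\mathbf R\!\Hom_\HH(FW',FW)$. This cone is exact in degrees at most $d$.
\epf

For the rest of this section $R$ is a field.

\begin{ddef}
Let $\rho(b)$ be the least rank of a weight $\mu$ for which $M^\mu b$ is not projective, and let $\rho(b)=\infty$ if there is no such weight.
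\end{ddef}

\begin{thm}\label{field}
Let $\rho=\rho(b)$. Then $D^i(M^\mu,W^\lambda)=0$ for all $i\le\rho-2$, all $\lambda\in b$ and all $\mu$. If $\rho$ is finite then $D^{\rho-1}(M^\mu,W^\lambda)\ne0$ for some $\lambda\in b$ and some $\mu$ of rank $\rho$.
\end{thm}

\pf For $\lambda\in b$ we have $D^i(M^\mu,W^\lambda)=D^i(M^\mu b,W^\lambda)$. So the first statement follows from Theorem \ref{reduction}.

Choose $\mu$ of rank $\rho$ with $M^\mu b$ not projective; note that $\rho\geq1$. Let $\mathcal O=R[[z]]$, with parameters $q(1+z)$ and $Q_s(1+z)^{ns}$. No wall is zero in $\mathcal O$. Lift $b$ to an idempotent of $\HH_{\mathcal O}$. The lift is central, because $b\HH_{\mathcal O}(1-b)$ and $(1-b)\HH_{\mathcal O}b$ vanish modulo $z$. Over $\mathcal O$, Corollary \ref{resol} gives an exact sequence
\begin{equation}\label{seq}
0\to Z_\mu b\to C_\rho b\to\dots\to C_1b\to M^\mu b\to0 .
\end{equation}
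The lattices $C_jb$ with $j\ge1$ are projective, since they are projective modulo $z$. So $\Ext^\rho(M^\mu b,Z_\mu b)$ is the quotient of $\End(Z_\mu b)$ by the maps which extend to $C_\rho b$. If the identity extended, then $Z_\mu b$ would be projective, and over $R$ the module $M^\mu b$ would have finite projective dimension. This is impossible for a non--projective module over a symmetric algebra.

Since $Z_\mu b$ has a Specht filtration, we deduce that $D^\rho(M^\mu,W^\lambda)\ne0$ over $\mathcal O$ for some $\lambda\in b$. This $\mathcal O$--module is torsion, by (\ref{ss}), so $z$ does not act injectively on it. The long exact sequence for multiplication by $z$ now shows that $D^{\rho-1}(M^\mu,W^\lambda)\neq0$ over $R$.
\epf

We also obtain the dominant dimension. The factor $2$ below is the one found by Fang and Koenig \cite{FK} for quasi--hereditary algebras with a duality; our complexes give a direct proof.

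\begin{cor}\label{domdim}
The dominant dimension of $\Sch b$ is $2\rho(b)$.
\end{cor}

\pf Let $\rho=\rho(b)$. By M\"uller's theorem \cite{Mu}, the dominant dimension of $\End_\HH(\E b)$ is one more than the least $i\ge1$ with $\Ext^i_\HH(\E b,\E b)\ne0$. We may assume that $\rho$ is finite.

We show by induction on $r=\rk\nu$ that $D^i(\E,P(M^\nu b))=0$ for $i\le2\rho-2$. If $r<\rho$ this holds because $\varepsilon$ is bijective for projective $\Sch$--modules and $M^\nu b$ is injective. Let $r\ge\rho$. The complex $\Hom_\HH(C_\nu,\E)$ has a filtration with factors $(W^\lambda)^*\otimes W^\lambda(C_\nu)$. Applying $*$ and Theorem \ref{exact}, we obtain an exact sequence
$$0\to P(M^\nu b)\to P(C_1b)\to\dots\to P(C_rb)\to W\to0$$
in which $W$ has a Weyl filtration. By induction and dimension shifting, $D^i(\E,P(M^\nu b))$ is a quotient of $D^{i-r}(\E,W)$ for $i\le2\rho-2$. The latter is zero by Theorem \ref{field}.

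Now let $M=M^\mu b$ be as in \eqref{seq}, taken over $R$. The ends of \eqref{seq} are self--dual, since $*$ fixes the blocks of a cellular algebra. Hence $\Omega^\rho M\cong Z_\mu b\cong\Omega^{-\rho}M$ in the stable category. Therefore $\Ext_\HH^{2\rho-1}(M,M)\cong\underline{\Hom}(M,\Omega M)$, which by Tate duality is dual to $\underline{\End}(M)\ne0$.
\epf

\section{The calculation of $\rho(b)$}

Throughout this section $R$ is a field.

\begin{lemma}\label{onedim}
Suppose that a wall of rank $r$ is zero. Define $\lambda$ to have a single non--empty component, as follows.
\begin{enumerate}
\item For the wall $[m]$, let $\lambda^{(s)}=(n)$, where $s$ is arbitrary.
\item For the wall $q^kQ_s-Q_t$ with $s<t$, let $\lambda^{(s)}=(n)$.
\item For the wall $q^kQ_s-Q_t$ with $s>t$, let $\lambda^{(t)}=(1^n)$.
\end{enumerate}
If $\lambda\in b$ then $\rho(b)\le r$.
\end{lemma}

\pf Let $\mu$ begin, in the three cases, with one part of size $m$ and colour $\ell$; with one part of size $k+1$ and colour $s$; and with $k+1$ parts of size $1$ and colour $t$. Let the remaining parts have size $1$ and colour $\ell$. Then $\rk\mu=r$, and the one--dimensional module $N=S^\lambda$ satisfies $N_\mu=N$. So there is a non--zero map $M^\mu\to N$. On the other hand $Nm_\mu=0$, because $N$ is killed by the factor $x_\mu$, $L_{k+1}-Q_t$ or $L_{k+1}-Q_s$ respectively. By Theorem \ref{DJM}(i), a map which factors through a projective module sends $m_\mu$ into $Nm_\mu$. Hence $M^\mu b$ is not projective.
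\epf

\begin{cor}\label{global}
The number $\rho(1)$ is the least rank of a wall which is zero.
\end{cor}

\pf Let $\nu=\mu^{(\ell)}$ and $a=n-|\nu|$. By Theorem \ref{pres}, $M^\mu$ is induced from $\HH_a\otimes\HH(\sym\nu)$. If no wall of rank at most $\rk\mu$ is zero then this algebra is semisimple, by (\ref{ss}), and $M^\mu$ is projective. Lemma \ref{onedim} gives the opposite inequality.
\epf

Assume until further notice that $q\ne1$, and let $e\le\infty$ be its order. The {\bf residue} of the node in row $i$ and column $j$ of component $s$ is $q^{j-i}Q_s$. Take a simple root $\alpha_x$ for each residue $x$, and put
$$(\alpha_x,\alpha_y)=2\delta_{x,y}-\delta_{qx,y}-\delta_{x,qy},\qquad(\Lambda,\alpha_x)=\#\{s\mid Q_s=x\}.$$
The {\bf content} of a set of nodes is the sum of the simple roots given by their residues. We write $\beta\le\beta'$ if $\beta'-\beta$ is a non--negative combination of simple roots. Lyle and Mathas \cite{LM} proved that two Specht modules lie in the same block if and only if their multipartitions have the same content $\beta$. We denote this block by $b_\beta$.

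Let $\F$ be the rational vector space whose basis is the set of multipartitions of all $n\geq0$, graded by content. Let $\be_x$ and $\bff_x$ be the operators which remove and add a node of residue $x$ in all possible ways. For $M\in\add\E$ put
$$\ch M=\sum_\lambda\dim W^\lambda(M)\,\lambda,$$
and let $\Pj\subseteq\F$ be the span of the characters of the projective $\HH_n$--modules, for all $n$. We use the following facts from \cite{A2}; the last holds because $x$--restriction and $x$--induction preserve projective modules.

\begin{res}\label{fock}
The operators $\be_x$ and $\bff_x$ generate a locally finite action of $\mathfrak{sl}_2$ on $\F$, in which $[\be_x,\bff_x]$ acts on $\F_\beta$ as $(\Lambda-\beta,\alpha_x)$. The subspace $\Pj$ is stable under these operators.
\end{res}

The Weyl group acts on the set of contents through the reflections $\beta\mapsto\beta+(\Lambda-\beta,\alpha_x)\alpha_x$. By applying reflections which lower $\beta$ for as long as possible, we reach the unique $\beta^+$ in the orbit of $\beta$ such that $(\Lambda-\beta^+,\alpha_x)\ge0$ for all $x$.

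\begin{ddef}
The {\bf wall roots} are
\begin{enumerate}
\item $\delta_s=\alpha_{Q_s}+\alpha_{qQ_s}+\dots+\alpha_{q^{e-1}Q_s}$, of {\bf rank} $e-1$, if $e$ is finite and $1\le s\le\ell$;
\item $\alpha_{Q_s}+\alpha_{qQ_s}+\dots+\alpha_{q^kQ_s}$, of {\bf rank} $k+1$, if $q^kQ_s=Q_t$ with $k\ge0$ and $s\ne t$.
\end{enumerate}
\end{ddef}

\begin{thm}\label{block}
Suppose that $q\ne1$. Then $\rho(b_\beta)$ is the least rank of a wall root $\alpha$ with $\alpha\le\beta^+$, and is infinite if there is no such root.
\end{thm}

\pf The characters of the indecomposable summands of $\E$ are the columns of the decomposition matrix of $\Sch$, so they are linearly independent. Hence $M\in\add\E$ is projective if and only if $\ch M\in\Pj$. Let $\F^j$ be spanned by $\Pj$ and the homogeneous components of all $\ch M^\mu$ with $\rk\mu\le j$, for all $n$. Put $V=\F^j/\Pj$. Then
$$\rho(b_\beta)\le j\iff V_\beta\ne0 .$$

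Let $h_{m,c}$ be the operator which adds $m$ nodes to the first $c$ components, no two in the same column. By Theorem \ref{DJM}(ii), $\ch M^\mu$ is obtained from the empty multipartition by applying $h_{m,c}$ once for each part of size $m$ and colour $c$. Identify $\F$ with the $\ell$th tensor power of the ring of symmetric functions. Then $h_{m,c}$ is multiplication by the complete symmetric function in the first $c$ sets of variables, and $\be=\sum_x\be_x$ is a derivation. Thus
$$\sum_x\bff_x=h_{1,\ell},\qquad \be\,h_{m,c}=h_{m,c}\,\be+c\,h_{m-1,c}.$$
Neither shortening a part, nor adding a part of size $1$ and colour $\ell$, increases the rank. As $\F^j$ is graded, it is therefore stable under every $\be_x$ and $\bff_x$. By (\ref{fock}), $\dim V_\beta=\dim V_{\beta^+}$, so we may assume that $\beta=\beta^+$.

Suppose that $\alpha\le\beta$ for a wall root $\alpha$ of rank at most $j$. Lemma \ref{onedim}, with $n$ equal to the height of $\alpha$, shows that $V_\alpha\ne0$. Choose $\beta'\le\beta$ maximal such that $V_{\beta'}\ne0$, and assume that $\sigma=\beta-\beta'$ is not zero. If $(\Lambda-\beta',\alpha_x)>0$ then $\bff_x$ is injective on $V_{\beta'}$. So maximality forces $(\Lambda-\beta',\sigma)\le0$, and
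$$(\sigma,\sigma)=(\Lambda-\beta',\sigma)-(\Lambda-\beta,\sigma)\le0 .$$
The form is positive semidefinite, with radical spanned by the $\delta_s$. Hence $\sigma$ is a sum of some $\delta_s$. But then $(\Lambda-\beta',\sigma)=(\Lambda,\sigma)>0$, a contradiction. Thus $V_\beta\ne0$.

Now suppose that no wall root $\alpha$ of rank at most $j$ satisfies $\alpha\le\beta$, and let $\rk\mu\le j$. Write $h_{m,\ell}=\sum_\sigma h_\sigma$, according to the content $\sigma$ of the added nodes. The $\beta$--component of $\ch M^\mu$ lies in a sum of spaces $h_{\sigma_1}\cdots h_{\sigma_t}\F_{\sigma_0}$, where $\sigma_0+\dots+\sigma_t=\beta$, the height of $\sigma_0$ is at most $j$, and the other $\sigma_i$ have height at most $j+1$. Our assumption implies that $\sigma_0$ lies above no wall root, and that no $\sigma_i$ lies above any $\delta_s$.

So the support of each $\sigma_i$ is a union of disjoint paths $x,qx,q^2x,\dots$, and each path in the support of $\sigma_0$ contains $Q_s$ for at most one index $s$. A partition is determined by the lengths of its diagonals, so there is at most one multipartition of content $\sigma_0$. It is a non--zero multiple of a product of operators $\bff_x$ applied to the empty multipartition, whence $\F_{\sigma_0}\subseteq\Pj$.

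Next let $\sigma=\sum n_x\alpha_x$ be one of $\sigma_1,\dots,\sigma_t$. Apply the divided powers $\bff_x^{n_x}/n_x!$ in an order in which $x$ precedes $qx$. Two nodes of one column cannot be added in this order, whereas each skew shape of content $\sigma$ without such a pair is added exactly once. So this product is $h_\sigma$, and $h_\sigma\Pj\subseteq\Pj$. It follows that $V_\beta=0$.
\epf

\begin{ex}
Let $e=\infty$ and $(Q_1,Q_2,Q_3)=(1,q,q^5)$. For $n\ge2$ the algebra $\Sch$ is $0$--faithful but not $1$--faithful. However, $\beta=\alpha_q+\alpha_{q^2}+\dots+\alpha_{q^5}$ satisfies $\beta=\beta^+$ and $\rho(b_\beta)=5$. So every block in the orbit of $\beta$ is $3$--faithful, is not $4$--faithful, and has dominant dimension $10$.
\end{ex}

It remains to consider $q=1$. If $\HH b$ is a simple algebra then $\rho(b)=\infty$.

\begin{thm}\label{q=1}
Suppose that $q=1$, that $R$ has characteristic $p$, and that $\HH b$ is a non--simple block. If an eigenvalue of $T_0$ on $\HH b$ is repeated in the list $Q_1,\dots,Q_\ell$ then $\rho(b)=1$. Otherwise $p>0$ and $\rho(b)=p-1$.
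\end{thm}

\pf Here $\HH=R[T_0]\wr\sym n$. In the first case choose $s<t$ with $Q_s=Q_t$, a simple $\HH b$--module $N$, and $0\ne v\in N$ with $vT_0=Q_sv$. Then $v$ defines a map to $N$ from $\HH/f_s(T_0)\HH$, which is $M^\mu$ for a weight of rank $1$. The radical of $R[T_0]^{\otimes n}$ generates a nilpotent ideal, so $T_0$ acts semisimply on $N$. As $g_s(Q_s)=0$, we have $v\notin Ng_s(T_0)=Nm_\mu$. So the map does not factor through a projective module, and $\rho(b)=1$.

In the second case $\HH b$ is a block of $R^m\wr\sym n$, where $m$ is the number of unrepeated parameters. Its modules are induced from a block of a Young subgroup of $\sym n$, so $p>0$. In the notation of the proof of Corollary \ref{global}, $M^\mu b$ is a summand of a module induced from $(R^m\wr\sym a)\otimes R\sym\nu$. This algebra is semisimple if $\rk\mu\le p-2$, so $\rho(b)\ge p-1$.

For symmetric groups the proof of Theorem \ref{block} applies, with residues $j-i$ modulo $p$, and gives $\rho=p-1$ for every non--simple block (compare \cite{FHK}). The only non--projective permutation module of that rank is induced from $\sym p$. So every non--simple block of a symmetric group contains a module with $H^1(\sym p,-)\ne0$. Inducing from the Young subgroup, we obtain an $\HH b$--module $N$ with $H^1(\sym p,N)\ne0$. This group is $\Ext^1_\HH(M^\mu,N)$ for $\mu=(\emptyset,\dots,\emptyset,(p,1^{n-p}))$, which has rank $p-1$.
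\epf

\section{The semistandard homomorphism theorem}

Lemma \ref{faithful}, Theorem \ref{field} and Corollary \ref{domdim} settle the problem over a field.

\begin{thm}\label{mainblock}
Suppose that $R$ is a field and that $b$ is a block of $\HH$, so that $\rho(b)$ is given by Theorem {\rm\ref{block}} or {\rm\ref{q=1}}. For $d\ge0$, the algebra $\Sch b$ is $d$--faithful if and only if $d\le\rho(b)-2$. Its dominant dimension is $2\rho(b)$.
\end{thm}

We return to an arbitrary commutative ring $R$. Let $D=\bigoplus_{\lambda,\mu}D(M^\mu,W^\lambda)$. This is a complex of finitely generated free $R$--modules, and it commutes with base change.

\begin{lemma}\label{split}
Suppose that $j\ge0$ and that every wall of rank at most $j$ is a unit. Then $D$ is homotopy equivalent to a complex $B$ of finitely generated projective $R$--modules which is zero in degrees less than $j$. Moreover, if $w$ is a wall of rank $j+1$ and $U$ is any non--zero $R/wR$--module, finitely generated or not, then $B^j\otimes U\to B^{j+1}\otimes U$ is not injective.
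\end{lemma}

\pf By Theorem \ref{field} and Corollary \ref{global}, $D$ is exact in degrees less than $j$ over every residue field. A map of finitely generated projective modules which is injective over every residue field is split injective. So we can remove the terms of degree less than $j$ one at a time.

For the second statement, localise at a prime in the support of $U$. The differential $B^j\to B^{j+1}$ is then a matrix; let $s$ be the rank of $B^j$. Over the residue field of any prime containing $w$ we have $\rho(1)=j+1$, so there the matrix is not injective, by Theorem \ref{field}. Hence $s>0$ and the ideal of $s\times s$ minors is nilpotent modulo $w$. This ideal therefore kills some $0\neq u\in U$. Take a largest minor which does not kill $u$, allowing the empty minor $1$. Its size is less than $s$, so Cramer's rule gives a non--zero element of the kernel on $B^j\otimes U$, as in McCoy's theorem.
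\epf

We can now establish the main result.

\begin{thm}[The Semistandard Homomorphism Theorem]\label{main}
Let $R$ be a commutative ring, let $q,Q_1,\dots,Q_\ell$ be units of $R$, and let $d\ge0$. The following are equivalent.
\begin{enumerate}
\item For all $\lambda$ and $\mu$, the set $\{\varphi_\T\mid\T\in\SST(\lambda,\mu)\}$ is a basis of $\Hom_\HH(M^\mu,S^\lambda)$, and $\Ext^i_\HH(M^\mu,S^\lambda)=0$ for $1\le i\le d$.
\item The algebra $\Sch$ is $d$--faithful.
\item Every wall of rank at most $d$ is a unit, and no wall of rank $d+1$ is a zero divisor.
\end{enumerate}
\end{thm}

\pf Statement (i) says that $H^i(D)=0$ for $i\le d$, so it is equivalent to (ii) by Lemma \ref{faithful}.

Assume (iii), and let $w$ be the product of the walls of rank $d+1$. Lemma \ref{split}, with $j=d$, shows that $H^i(D)=0$ for $i<d$ and that $H^d(D)$ embeds in a projective module. Thus $w$ acts injectively on $H^d(D)$. The same lemma over $R[w^{-1}]$, with $j=d+1$, gives $H^d(D)[w^{-1}]=0$. Hence $H^d(D)=0$.

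Now assume (i). We may suppose that some wall of rank at most $d+1$ is not a unit. Let $w$ be any non--unit wall of least possible rank, say $j+1$, and take $B$ as in Lemma \ref{split}. Since $j\le d$, the map $B^j\to B^{j+1}$ is injective. By flatness it remains injective on tensoring with the ideal $U=\{x\in R\mid wx=0\}$. So $U=0$ by the lemma, and $w$ is not a zero divisor. Taking $U=R/wR$ instead gives $H^j(D/wD)\ne0$. From the exact sequence
$$0=H^j(D)\to H^j(D/wD)\to H^{j+1}(D)$$
we see that $H^{j+1}(D)\ne0$. Therefore $j=d$, and (iii) holds.
\epf

\begin{cor}
For the $(Q,q)$--Schur algebra of degree $n\ge2$, the semistandard bases of {\rm\cite{DJM1}} give all the homomorphisms between permutation modules and Specht modules if and only if neither $1+q$ nor $1+Q$ is a zero divisor. Over a field, this algebra is $d$--faithful if and only if
$$\prod_{m=2}^{\min(n,\,d+2)}[m]\prod_{|k|\le\min(n-1,\,d)}(Q+q^k)\ne0 .$$
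\end{cor}

\begin{rem}
{\rm These results concern all the Specht modules of an algebra or a block at once. In a block with $\rho(b)=1$, the semistandard homomorphisms may still span for a particular $\lambda$. Corollary \ref{test} decides this by computing $\ell$ nullities, but we do not have a combinatorial description of such $\lambda$. For symmetric groups in characteristic $2$ one was found by McDowell \cite{Mc}.}
\end{rem}

\end{document}
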